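\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\ee}{\mathrm e}\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbf E}\newcommand{\bD}{\mathbf D}
\newcommand{\bB}{\mathbf B}\newcommand{\bH}{\mathbf H}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
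\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\fa}{\mathfrak a}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Traveling breathers of almost every period]{Traveling breathers of
almost every period for cubic nonlinear Maxwell equations in waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q61, 35B10; Secondary: 37K55, 78A50}
\keywords{Maxwell equations, Kerr nonlinearity, polychromatic breathers,
small divisors, Maryland model}

\begin{abstract}
We study Maxwell's equations in a slab or cylindrical waveguide made of a
Kerr-nonlinear core, a guiding layer and a cladding. Ohrem and Reichel
constructed traveling breathers in such waveguides when the nonlinearity is
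defocusing and the period lies in a countable set determined by the material.
We prove that infinitely many breathers exist for almost every period and for
either sign of the nonlinearity, which may be instantaneous or time-averaged.
The layers may be graded, and the only nonresonance assumption is one
inequality between the refractive indices at the two interfaces. For step
profiles it excludes a single propagation speed. The electric fields are
bounded, exponentially localized and analytic in time. The proof is a Newton
iteration with small divisors for an equation on the boundary of the core,
whose linearization behaves at high frequencies like the Maryland model.
\end{abstract}

\maketitle

\section{Introduction and an exemplary result}

A breather in a waveguide is a real-valued, time-periodic electromagnetic wave
which is localized across the guide. An instantaneous Kerr nonlinearity
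generates infinitely many harmonics, and any of them can resonate with a guided
mode. For bounded material coefficients these resonances have so far been
avoided by tuning the period to the material. We show that in three-layer
waveguides no tuning is needed. We first describe the model and the earlier
work, and then state our result for step profiles.

In units with $\eps_0=\mu_0=1$ we consider
\begin{equation}\label{eq:maxwell}
\begin{gathered}
\nabla\cdot\bD=0,\quad \nabla\cdot\bB=0,\quad
\nabla\times\bE=-\bB_t,\quad \nabla\times\bH=\bD_t,\\
\bB=\bH,\qquad \bD=(1+\chi_1)\bE+\chi_3\mathbf N(\bE).
\end{gathered}
\end{equation}
The cubic term is either instantaneous,
\begin{equation}\label{eq:ins}
\mathbf N(\bE)=|\bE|^2\bE,
\end{equation}
or averaged over the period $T$ against a $1$-periodic kernel $\kappa$,
\begin{equation}\label{eq:av}
\mathbf N(\bE)(t)=\int_0^1\kappa(s)\,|\bE(t-sT)|^2\dd s\;\bE(t).
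\end{equation}
We treat two geometries together and label them by $n\in\{0,1\}$. For the slab
($n=0$) put $r=|x|$ and $\mathbf e=(0,1,0)^\top$. For the cylinder ($n=1$) put
$r=\sqrt{x^2+y^2}$ and $\mathbf e=(-y/r,x/r,0)^\top$. The coefficients
$\chi_1,\chi_3$ depend only on $r$. For a wave
\begin{equation}\label{eq:ansatz}
\bE=U(r,t-z/c)\,\mathbf e
\end{equation}
of speed $c$, the system \eqref{eq:maxwell} leads to the quasilinear equation
\begin{equation}\label{eq:profile}
AU-\bigl(VU+\Gamma N(U)\bigr)_{tt}=0,\qquad
A:=-\partial_r^2-\frac nr\partial_r+\frac n{r^2}.
\end{equation}
Here $V:=c^{-2}-1-\chi_1$, $\Gamma:=-\chi_3$, and $N$ is the scalar form of
$\mathbf N$. The linear part is elliptic where $V>0$ and hyperbolic where $V<0$.

Much of the literature, going back to Stuart \cite{St}, concerns monochromatic
waves, which \eqref{eq:ins} does not admit. Exact polychromatic breathers for
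\eqref{eq:ins} were found by Kohler and Reichel \cite{KR} and by Bruell, Idzik
and Reichel \cite{BIR} when one of the coefficients contains a delta
distribution. The work closest to ours is that of Ohrem and Reichel \cite{OR},
from which we take the model and the idea of replacing the linear exterior by a
boundary condition on the core. They allow bounded coefficients and obtain
breathers by minimization. They need $\chi_3<0$ in the core and a nonresonance
condition which is uniform over all odd harmonics. To our knowledge this is the
only earlier existence theorem for \eqref{eq:ins} with bounded coefficients.

Later papers treat other material laws. In \cite{OR2} and \cite{Oh} the cubic
response is purely retarded and smoothing in time, which excludes
\eqref{eq:ins}. The linear operator is elliptic in \cite{OR2}, and in \cite{Oh}
it has a spectral gap at every relevant harmonic. Dohnal, Hanisch and He
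\cite{DHH} construct polychromatic waves in dispersive media which are
exponentially damped in time.

\subsection{An example of our results}

\begin{definition}\label{def:breather}
A \emph{regular breather} with period $T$ and speed $c$ is a nonzero,
real-valued, $T$-periodic distributional solution of \eqref{eq:maxwell} of the
form \eqref{eq:ansatz} with the following properties. The profile $U$ is
bounded, $C^1$ for $r>0$, real analytic in $t$, and decays exponentially as
$r\to\infty$. The integral of $|\bD\cdot\bE|+\bB\cdot\bH$ per unit length in $z$
(cylinder) or per unit square in $y,z$ (slab) is finite and uniformly bounded.
\end{definition}

For the law \eqref{eq:av} we always assume that
\begin{equation}\label{eq:kappa}
\kappa\text{ is real and even},\qquad \hat\kappa_0=1,\qquad
\hat\kappa_j=O(j^{-2}).
\end{equation}
Up to a positive factor this covers the kernels $\kappa\equiv1$ and
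$\kappa(s)=(1+(2s-1)^2)^{-1}$, $0\le s<1$, from \cite{OR}. No positivity or
convexity is required.

\begin{theorem}\label{thm:example}
Let $a,b,d,R,\rho>0$, $\gamma\in\R\setminus\{0\}$ and
\[
\chi_1(r)=\begin{cases}d,&r<R,\\ a,&R<r<R+\rho,\\ b,&r>R+\rho,\end{cases}
\qquad
\chi_3(r)=\begin{cases}-\gamma,&r<R,\\ 0,&r>R.\end{cases}
\]
Assume that
\[
\max\{b,d\}<c^{-2}-1<a\qquad\text{and}\qquad
c^{-2}-1\neq\frac{a^2-bd}{2a-b-d}.
\]
Then, in both geometries and for both nonlinearities, for almost every $T>0$
there are infinitely many regular breathers with period $T$ and speed $c$, no
two of which have the same minimal period.
\end{theorem}

\subsection{Discussion of the example}

This is the waveguide of \cite[Theorem~1.2(ii)]{OR}. There $\gamma$ must be
positive, and $T$ must be a rational multiple of $\rho\sqrt{a+1-c^{-2}}$ which
satisfies a further inequality. Theorem~\ref{thm:example} replaces this
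countable set of periods by a set of full measure, and it includes focusing
materials. Our fields can also be chosen arbitrarily small in $L^\infty$, so the
effective permittivity $1+\chi_1+\chi_3|\bE|^2$ stays positive. For the weak
solutions of \cite{OR} with the law \eqref{eq:ins}, this property is left open
in \cite[Section~7]{OR}.

Our results do not contain those of \cite{OR}. We say nothing about periodic
claddings, about kernels that are only H\"older continuous, or about any one
prescribed period. At the excluded speed the third harmonic is asymptotically in
resonance with the first, and we leave this case open.

The difficulty for a generic period is the following. The exterior imposes on
the $k$-th harmonic a Robin condition at $r=R$, whose coefficient behaves like
$k\tan(k\theta-\vartheta)$. For irrational $\theta/\pi$ the tangents are dense
in $\R$. The bound by $Ck$ used for minimization in \cite{OR} is then lost, and
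small divisors appear. Since \eqref{eq:profile} is quasilinear, the nonlinearity
perturbs these divisors at leading order.

We show that at high frequencies the linearized problem is the sum of the
Fourier multiplier $-\tan(k\theta-\vartheta)$ and a multiplication operator, up
to a controlled error. This is the Maryland model of Grempel, Fishman and Prange
\cite{GFP}, see also \cite{FP,Si}, and we borrow its solution through a Cayley
transform and a cohomological equation. Conjugating a quasilinear linearization
to a diagonal operator plus a smoothing remainder is the strategy of
\cite{PT,IPT} for standing water waves. The Newton scheme with excision of
parameters follows the pattern of Craig and Wayne \cite{CW}. All our estimates
are uniform in the order of the guided mode from which the breather bifurcates.
This uniformity turns Cantor sets of frequencies into a set of periods of full
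measure.

\subsection{Outline of the paper}

Section~\ref{sec:main} states the general theorems. In
Section~\ref{sec:reduction} we reduce \eqref{eq:profile} to an equation for
$U(R,\cdot)$, and in Section~\ref{sec:linear} we invert its linearization.
Section~\ref{sec:proof} completes the proofs. Two high-frequency expansions are
proved in Appendices~\ref{app:ext} and~\ref{app:symbol}.

\section{Main results}\label{sec:main}

We make the following assumptions, in which $0<R<R'$.
\begin{itemize}
\item[(B1)] $V,\Gamma\in L^\infty((0,\infty);\R)$ and $\Gamma=0$ on
$(R,\infty)$. For some $V_0>0$ we have $V\ge V_0$ on $(0,R)\cup(R',\infty)$ and
$V\le-V_0$ on $(R,R')$.
\item[(B2)] For some $\ell\in(0,R)$, the restrictions of $V$ and $\Gamma$ to
each of $(R-\ell,R)$, $(R,R')$, $(R',R'+\ell)$ are $C^3$ up to the endpoints.
Moreover $\Gamma(R-)\ne0$.
\item[(B3)] $V(R-)\,V(R'+)\neq V(R+)\,V(R'-)$.
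\item[(B4)] $\mathbf N$ is given by \eqref{eq:ins}, and then we set $\iota=1$,
or by \eqref{eq:av} with \eqref{eq:kappa}, and then we set $\iota=0$.
\end{itemize}
In particular $\Gamma$ may change sign inside the core.

\begin{theorem}\label{thm:main}
Assume {\rm(B1)--(B4)}. Then, in both geometries, for almost every $T>0$ there
is a sequence of regular breathers with period $T$ and speed $c$ whose minimal
periods tend to $0$ and whose electric fields tend to $0$ in $L^\infty$.
\end{theorem}

Theorem~\ref{thm:example} is a special case. Indeed, with $X=c^{-2}-1$
condition (B3) reads $(X-d)(X-b)\ne(a-X)^2$, that is, $X(2a-b-d)\ne a^2-bd$.

The next theorem locates the frequencies. Put $\alpha:=-V(R+)$,
$\delta:=V(R-)$ and
\begin{gather*}
\tau:=\int_R^{R'}\sqrt{-V}\dd r,\qquad p_*:=\sqrt{\delta/\alpha},\qquad
\varphi_*:=\arctan p_*,\qquad
\vartheta:=\arctan\sqrt{\frac{V(R'+)}{-V(R'-)}},\\
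\theta_*:=\varphi_*+\vartheta,\qquad
\Omega_m:=\frac{\theta_*+2\pi m}{\tau},\qquad
\mu:=\frac{(2+\iota)\,\Gamma(R-)\cos^2\varphi_*}{4\sqrt{\alpha\delta}}\ne0 .
\end{gather*}
We have $0<\theta_*<\pi$, and (B3) says that $\tan\varphi_*\tan\vartheta\ne1$.
Hence
\begin{equation}\label{eq:nonres}
\sin2\theta_*\ne0 .
\end{equation}

\begin{theorem}\label{thm:window}
Assume {\rm(B1)--(B4)}. For every sufficiently small $\eps>0$ there is
$K_0\in\N$ such that the following holds for all integers $K\ge K_0$ and $m$
with $\Omega_m\ge\eps^{-2}$. There is a compact set $\cO\subset[1,2]$ of measure
$|\cO|\ge\frac12$ such that for
\begin{equation}\label{eq:Omega}
\Omega=\Omega_m+\eps\mu\xi/\tau,\qquad T=2\pi K/\Omega
\end{equation}
with $\xi\in\cO$ there is a regular breather with period $T$, minimal period
$2\pi/\Omega$ and speed $c$. It satisfies
\[
\norm U_\infty\le C\sqrt\eps,\qquad
\bigl|U(R,t)-2\sqrt{\eps\xi}\cos\Omega t\bigr|\le C\eps^{3/2},
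\]
where $C$ depends only on $V$ and $\Gamma$. For the law \eqref{eq:ins} one can
take $K_0=1$.
\end{theorem}

For \eqref{eq:ins} the fundamental frequencies of breathers therefore contain a
set of positive lower density in $(0,\infty)$.

\begin{remark}
Under (B1)--(B2) the theorems of \cite{OR} apply to at most countably many
periods. Their assumption (A5), like its slab version, requires
$\liminf|\phi_k(R)|/\norm{\phi_k}_{L^2}>0$ along odd $k$, where $\phi_k$ is the
decaying exterior solution of frequency $2\pi k/T$. By Lemma~\ref{lem:ext} this
quotient is at most $C|\cos(2\pi k\tau/T-\vartheta)|+O(1/k)$. So (A5) fails
whenever $\tau/T$ is irrational.
\end{remark}

\section{Reduction to an interface problem}\label{sec:reduction}

From now on (B1)--(B4) hold, $\eps$ is small, $\Omega_m\ge\eps^{-2}$, and
$\Omega,T$ are given by \eqref{eq:Omega}. Constants $C$, and those implied by
$O(\cdot)$, depend only on $V$ and $\Gamma$. In particular they do not depend on
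$\eps,m,K,\xi$ or on Fourier indices.

Let $e_j(t):=\ee^{\ii jt}$ and write $f=\sum_jf_je_j$. We look for
$U(r,t)=\sqrt\eps\,u(r,\Omega t)$, where $u$ is $2\pi$-periodic and has only odd
frequencies. Then \eqref{eq:profile} becomes
\begin{equation}\label{eq:u}
Au_k+k^2\Omega^2\bigl(Vu+\eps\Gamma N(u)\bigr)_k=0\quad(k\text{ odd}),
\qquad N(u)=u\,\cK(u^2).
\end{equation}
Here $\cK e_j=\kappa_je_j$, with $\kappa_j=1$ for \eqref{eq:ins} and
$\kappa_j=\hat\kappa_{jK}$ for \eqref{eq:av}. By \eqref{eq:kappa} we can choose
$K_0$ such that for $K\ge K_0$
\begin{equation}\label{eq:kj}
\kappa_0=1,\qquad\kappa_j=\kappa_{-j}\in\R,\qquad
|\kappa_j-\iota|\le\eps j^{-2}\quad(j\ne0).
\end{equation}

For $\sigma\in[1,2]$, $s\ge0$ and $\jb j:=1+|j|$ we use the norms
\[
\norm f_{\sigma,s}:=\sum_{j\in\Z}\ee^{\sigma|j|}\jb j^s|f_j| .
\]
If $f$ also depends on $r\in(0,R)$, then $|f_j|$ stands for
$\norm{f_j}_{L^\infty(0,R)}$. In both cases
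$\norm{fg}_{\sigma,s}\le\norm f_{\sigma,s}\norm g_{\sigma,s}$. Let
$\eta_k:=e_k+e_{-k}$, and let $X_{\sigma,s}$ be the closed real span of
$\eta_1,\eta_3,\eta_5,\dots$ in this norm. It is a weighted $\ell^1$-space, so
the norm of an operator $S$ on it equals $\sup_k\norm{S\eta_k}/\norm{\eta_k}$.
All estimates below are uniform in $\sigma$.

The first lemma describes the exterior. It is proved in Appendix~\ref{app:ext}.

\begin{lemma}\label{lem:ext}
There are $c_0\in\R$ and a real $C^1$-function $\Theta(\nu)$, defined for large
$\nu$, with
\begin{equation}\label{eq:Theta}
\Theta(\nu)=\tau\nu-\vartheta+O(\nu^{-1}),\qquad
\Theta'(\nu)=\tau+O(\nu^{-2}),
\end{equation}
such that the solution $\phi^\nu$ of $A\phi+\nu^2V\phi=0$ on $(R,\infty)$ with
\[
\phi(R)=\cos\Theta(\nu),\qquad
\phi'(R)-c_0\phi(R)=\sqrt\alpha\,\nu\sin\Theta(\nu)
\]
satisfies
$|\phi^\nu|+\nu^{-1}|(\phi^\nu)'|\le C\ee^{-\nu\sqrt{V_0}(r-R')_+}$ and
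$\norm{\phi^\nu}_{L^2(R,R')}\ge1/C$.
\end{lemma}

Equations on $(0,R)$ are understood weakly in the space $\mathcal H$ with norm
\[
\norm v_{\mathcal H}^2=\int_0^R\bigl(|v'|^2+nr^{-2}|v|^2+|v|^2\bigr)r^n\dd r,
\]
with test functions in $\mathcal H$ that vanish at $R$. For $n=0$ this includes
the condition $v'(0)=0$. Let $J:=[R-\ell,R]$, and fix a smooth cutoff $\chi$ on
$[0,R]$ which is supported in $(R-\ell,R]$ and equals $1$ near $R$.

\begin{lemma}\label{lem:core}
For large $\nu$, $g\in\C$ and $F\in L^\infty(0,R)$, the problem
$Av+\nu^2Vv=\nu^2F$, $v(R)=g$ has a unique solution, and
\begin{equation}\label{eq:core}
\norm v_\infty+\nu^{-1}\norm{v'}_{L^\infty(J)}
+\nu^{-2}\norm{v''}_{L^\infty(J)}+\nu^{-1}\norm v_{\mathcal H}
\le C(|g|+\norm F_\infty).
\end{equation}
The solution $\psi^\nu$ for $g=1$, $F=0$ satisfies $|\psi^\nu|\le1$ and
\begin{equation}\label{eq:psi}
\norm{\psi^\nu-\chi\ee^{-\nu\sqrt\delta(R-r)}}_\infty\le C/\nu,\qquad
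(\psi^\nu)'(R)=\nu\sqrt\delta+O(1).
\end{equation}
In general
\begin{equation}\label{eq:green}
v'(R)=g\,(\psi^\nu)'(R)-\nu^2\int_0^RF\psi^\nu\,(r/R)^n\dd r .
\end{equation}
\end{lemma}

\begin{proof}
Existence and uniqueness follow from the Lax--Milgram lemma. For real data let
$S=\max\{|g|,\norm F_\infty/V_0\}$. Testing with $(\pm v-S)_+$ gives $|v|\le S$.
On $J$ the equation gives $|v''|\le C|v'|+C\nu^2S$, and
$\norm{v'}\le2\nu\norm v+\nu^{-1}\norm{v''}$ in $L^\infty(J)$. This bounds $v'$
and $v''$. Multiplying the equation by $vr^n$ and integrating bounds
$\norm v_{\mathcal H}$.

The function $\tilde\psi=\chi\ee^{-\nu\sqrt\delta(R-r)}$ satisfies
$\norm{(A+\nu^2V)\tilde\psi}_\infty\le C\nu$, because $|V-\delta|\le C(R-r)$ on
$J$. So \eqref{eq:psi} follows from \eqref{eq:core} for $\psi^\nu-\tilde\psi$.
Finally, \eqref{eq:green} is Green's identity.
\end{proof}

We abbreviate $\psi_k:=\psi^{|k|\Omega_m}$ and $\psi g:=\sum_kg_k\psi_ke_k$. By
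\eqref{eq:psi} we have $|k|\Omega_m\int_0^R|\psi_k|\dd r\le C$. Therefore
\[
\cC(g)_k:=\frac{|k|\Omega_m}{\sqrt\alpha}
\int_0^R\Gamma\,N(\psi g)_k\,\psi_k\,(r/R)^n\dd r
\]
defines a cubic map which is bounded in $\norm\cdot_{\sigma,8}$. Our solutions
will be close to
\[
g^*:=\sqrt\xi\,\eta_1
\]
at $r=R$. We fix $M$ such that $\norm{g^*}_{2,8}+1\le M/2$ for all
$\xi\in[1,2]$.

\begin{proposition}\label{prop:P}
Let $\xi\in\C$ with $|\xi|<3$, and let $g$ be a complex function with odd
frequencies and $\norm g_{\sigma,8}<M$. Then \eqref{eq:u} has a unique solution
on $(0,R)$ with $u(R,\cdot)=g$ and $\norm u_{\sigma,8}\le2M$. The map $P$ given by
\[
P(\xi,g)_k:=\frac{u_k'(R)-c_0g_k}{\sqrt\alpha\,|k|\,\Omega}
\]
is holomorphic in $(\xi,g)$, commutes with $t\mapsto-t$, and for real $\xi$
preserves real Fourier coefficients. For odd $k\ge1$ define the \emph{symbol}
$p^{(k)}:=e_{-k}\,\partial_gP(\xi,g)e_k$. Then
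\begin{align}
\norm{P(\xi,g)-p_*g-\eps\,\cC(g)}_{\sigma,8}&\le C\eps^2,\label{eq:P}\\
\norm{p^{(k)}-p_*-\eps\,e_{-k}\cC'(g)e_k}_{\sigma,8}&\le C\eps^2,\label{eq:pk}
\end{align}
and the quadratic maps $g\mapsto e_{-k}\cC'(g)e_k$ are bounded in
$\norm\cdot_{\sigma,8}$, uniformly in $k$.
\end{proposition}

\begin{proof}
Put $\Lambda:=\Omega^2/\Omega_m^2=1+O(\eps^3)$ and
$W(u):=(\Lambda-1)Vu+\eps\Lambda\Gamma N(u)$. Let $G$ act on the $k$-th
coefficient as the map $F\mapsto v$ of Lemma~\ref{lem:core} with
$\nu=|k|\Omega_m$ and zero boundary value. The problem is then
\[
u=\psi g-GW(u).
\]
The operator $G$ is bounded, $\norm{\psi g}_{\sigma,8}<M$, and $W,W'=O(\eps)$ on
the ball of radius $2M$. The contraction principle gives a unique solution
$u=\psi g+O(\eps)$. It is a uniform limit of iterates, from which it inherits
holomorphy and the symmetries. By uniqueness it does not depend on $\sigma$.
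Formula \eqref{eq:green} gives
\begin{equation}\label{eq:Pformula}
P(\xi,g)_k=\frac{\psi_k'(R)-c_0}{\sqrt\alpha|k|\Omega}\,g_k
+\frac{|k|\Omega_m^2}{\sqrt\alpha\,\Omega}\int_0^RW(u)_k\psi_k(r/R)^n\dd r .
\end{equation}
The first fraction equals $p_*+O(\eps^2)$ by \eqref{eq:psi}, and \eqref{eq:P}
follows.

The derivative $v=\partial_gu\,e_k$ solves $v=\psi_ke_k-GW'(u)v$. Consider the
shifted norm $\norm{e_{-k}v}_{\sigma,s}$ with $0\le s\le8$. In this norm $G$ and
$\cK$ are bounded, since they act diagonally, and multiplication by $f$ has norm
at most $\norm f_{\sigma,s}$. Hence $N'(u)=O(1)$ and $W'(u)=O(\eps)$ in the
shifted norm, uniformly in $k$, and $v=\psi_ke_k+O(\eps)$ in that norm.
Differentiating \eqref{eq:Pformula} now gives \eqref{eq:pk}. The same bound for
$N'(\psi g)$ gives the last claim.
\end{proof}

We also need to know that the symbols vary slowly with $k$. This is proved in
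Appendix~\ref{app:symbol}.

\begin{lemma}\label{lem:symbol}
In the setting of Proposition~\ref{prop:P}, for all odd $k,k'\ge1$,
\[
\norm{p^{(k')}-p^{(k)}}_{\sigma,0}\le C\eps\,\jb{k'-k}^2k^{-2}.
\]
\end{lemma}

Now let $\xi\in[1,2]$ and $g\in X_{\sigma,8}$. Put $\Theta_k:=\Theta(|k|\Omega)$
and define $\cF(\xi,g)\in X_{\sigma,8}$ by
\begin{equation}\label{eq:F}
\begin{aligned}
\cF(\xi,g)_k&:=\cos\Theta_k\;P(\xi,g)_k-\sin\Theta_k\;g_k\\
&\phantom{:}=-\frac{\sin(\Theta_k-\varphi_*)}{\cos\varphi_*}\,g_k
+\cos\Theta_k\,\bigl(P(\xi,g)-p_*g\bigr)_k .
\end{aligned}
\end{equation}
With $\theta:=\tau\Omega=\theta_*+2\pi m+\eps\mu\xi$, we obtain from
\eqref{eq:Theta}, for $k,k'\ge1$,
\begin{align}
\Theta_k-\varphi_*&=(k-1)\theta_*+2\pi mk+k\eps\mu\xi+O(\eps^2),
\label{eq:T1}\\
\partial_\xi\Theta_k&=k\eps\mu\,(1+O(\eps)),\label{eq:T2}\\
|\Theta_{k'}-\Theta_k-(k'-k)\theta|
&\le C\Omega^{-1}\bigl|\tfrac1k-\tfrac1{k'}\bigr|
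\le C\eps\jb{k'-k}^2k^{-2}.\label{eq:T3}
\end{align}
Here and below we use the elementary inequality
\begin{equation}\label{eq:peetre}
1/|j|\le\jb{j-k}/k\qquad(j\in\Z\setminus\{0\},\ k\ge1).
\end{equation}

\begin{proposition}\label{prop:maxwell}
Let $g\in X_{1,8}$ satisfy $\norm g_{1,8}<M$, $g_1\ne0$ and $\cF(\xi,g)=0$. Then
there is a regular breather with minimal period $2\pi/\Omega$,
$U(R,t)=\sqrt\eps\,g(\Omega t)$ and $\norm U_\infty\le C\sqrt\eps$.
\end{proposition}

\begin{proof}
The equation $\cF=0$ says that $(g_k,P_k)=a_k(\cos\Theta_k,\sin\Theta_k)$, where
$a_k=g_k\cos\Theta_k+P_k\sin\Theta_k$. Extend the solution of
Proposition~\ref{prop:P} by $u_k:=a_k\phi^{|k|\Omega}$ for $r>R$. Then $u_k$ and
$u_k'$ are continuous at $R$, so \eqref{eq:u} holds on $(0,\infty)$. We have
$\sum_k\ee^{|k|}\jb k^8|a_k|\le C$ and $\norm u_{1,8}\le2M$. By
Lemmas~\ref{lem:ext} and~\ref{lem:core}, the function
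$U=\sqrt\eps\,u(r,\Omega t)$ has the stated bound, regularity and decay. (The
bound on $v'$ in \eqref{eq:core} holds, with the same proof, on every compact
subinterval of $(0,R]$.) Moreover, its antiderivative $w$ in $t$ with mean zero
satisfies
\[
\sup_t\int_0^\infty(w_r^2+nr^{-2}w^2+w_t^2)\,r^n\dd r<\infty,\qquad
Aw=(VU+\Gamma N(U))_t .
\]
The fields are recovered as in \cite[Section~5]{OR}. Let
$\mathbf W:=w(r,t-z/c)\mathbf e$, $\bE:=\mathbf W_t$ and
$\bB=\bH:=-\nabla\times\mathbf W$, and define $\bD$ by the material law. Then
$\nabla\cdot\bB=0$ and $\nabla\times\bE=-\bB_t$. Fields of the form
$f(r,z,t)\mathbf e$, such as $\bD$ and $\mathbf W$, are divergence free. Hence
\[
\nabla\times\bH=\Delta\mathbf W=(c^{-2}w_{tt}-Aw)\,\mathbf e=\bD_t .
\]
This holds across $r=0$ as well, because the $\mathbf e$-component of a test
field, averaged over the level sets of $r$, belongs to $\mathcal H$. The bound on
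$w$ gives the bound on the energy, and $g_1\ne0$ fixes the minimal period.
\end{proof}

\section{Inversion of the linearized problem}\label{sec:linear}

We begin with the cubic coefficients. By \eqref{eq:psi} and (B2),
\[
\frac{k\Omega_m}{\sqrt\alpha}\int_0^R\Gamma\psi_1^2\psi_k^2(r/R)^n\dd r
=\frac{k\,\Gamma(R-)}{2(k+1)\sqrt{\alpha\delta}}+O(k\eps^2)\qquad(k\ge1).
\]
We have $N(\psi_1\eta_1)=\psi_1^3((2+\kappa_2)\eta_1+\kappa_2\eta_3)$. For
$k\ge3$, the $k$-th coefficient of $N'(\psi_1\eta_1)(\psi_k\eta_k)$ is
$2(1+\kappa_{k-1}+\kappa_{k+1})\psi_1^2\psi_k$. With \eqref{eq:kj} this gives
\begin{equation}\label{eq:cubic}
\cC(\eta_1)_1=\frac{\mu}{\cos^2\varphi_*}+O(\eps),\qquad
\bigl(\cC'(g^*)\eta_k\bigr)_k=\frac{\mu\xi\varrho_k}{\cos^2\varphi_*}+O(k\eps),
\end{equation}
where $\varrho_1=3$ by homogeneity, and $\varrho_k=2(1+\iota)k/(k+1)<4$ for
$k\ge3$. In particular
\begin{equation}\label{eq:twist}
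|\varrho_k-k|\ge1\qquad\text{for all odd }k\ge1,\ k\ne3 .
\end{equation}
Note also that $e_{-k}\cC'(g^*)e_k$ contains only the frequencies $0,\pm2$.

By \eqref{eq:pk} we can define $\arctan p^{(k)}$ in the algebra with norm
$\norm\cdot_{\sigma,8}$, using the power series about $p_*$. Let
$\varphi_k(\xi,g)$ be its mean value. It is real for real $\xi$ and
$g\in X_{\sigma,8}$. Since $\varphi_k-\varphi_*$ is holomorphic and $O(\eps)$,
Cauchy's estimate gives
\begin{equation}\label{eq:philip}
|\varphi_k(\xi,g)-\varphi_k(\xi',g')|
\le C\eps\bigl(|\xi-\xi'|+\norm{g-g'}_{\sigma,8}\bigr)
\end{equation}
for $\xi,\xi'\in[1,2]$ and $\norm g_{\sigma,8},\norm{g'}_{\sigma,8}\le M/2$.

\begin{proposition}\label{prop:inverse}
There are constants $L,C\ge1$ such that for every $k_1\ge3$ the following holds
if $\eps$ is small enough in terms of $k_1$. Let $\xi\in[1,2]$,
$1\le\sigma'<\sigma\le2$ and $g\in X_{\sigma,8}$ with
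$\norm{g-g^*}_{\sigma,8}\le\sqrt\eps$. Assume
\begin{align}
|\sin j\theta|&\ge\eps^{5/4}j^{-2}&&\text{for all }j\ge1,\label{eq:dioph}\\
|\sin(\Theta_k-\varphi_k(\xi,g))|&\ge L\eps k^{-2}
&&\text{for all odd }k>k_1.\label{eq:meln}
\end{align}
Then $\cL:=\partial_g\cF(\xi,g)$ is injective on $X_{1,0}$, and for every
$f\in X_{\sigma,0}$ the equation $\cL h=f$ has a solution with
\[
\norm h_{\sigma',8}\le C\eps^{-1}(\sigma-\sigma')^{-10}\norm f_{\sigma,0}.
\]
\end{proposition}

It will be important that $L$ and $C$ do not depend on $k_1$.

\begin{proof}
For $f$ with odd frequencies let $\Pi f:=\sum_{j>0}f_j\eta_j$. Write
$\check f(t):=f(-t)$, and let $\cos\Theta$ and $\sin\Theta$ be the multipliers
with symbols $\cos\Theta_j$ and $\sin\Theta_j$. Since $P$ commutes with
$t\mapsto-t$ and $g$ is even,
\begin{equation}\label{eq:column}
\cL\eta_k=\Pi\bigl[\cos\Theta\,(e_kp^{(k)}+e_{-k}\check p^{(k)})
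-\sin\Theta\,e_k\bigr].
\end{equation}
In particular $\cL$ is bounded on $X_{\sigma,0}$. We construct an operator $B$
close to the identity, and numbers $d_k\ne0$, such that the operator $\cT$ with
columns
\[
\cT\eta_k:=d_k^{-1}\cL B\eta_k
\]
is invertible.

\smallskip
\emph{Step 1: an exactly solvable model.}
Fix an odd $k>k_1$ and let $\Phi:=\arctan p^{(k)}$. Define $\cM$ by freezing the
symbol and linearizing the phase at $k$:
\[
(\cM f)_j:=\cos\bigl(\Theta_k+(j-k)\theta\bigr)\,(p^{(k)}f)_j
-\sin\bigl(\Theta_k+(j-k)\theta\bigr)\,f_j\qquad(j\in\Z).
\]
By \eqref{eq:pk} and $\norm{g-g^*}_{\sigma,8}\le\sqrt\eps$, the function
$\Phi-\varphi_*$ is the sum of a term $O(\eps)$ with frequencies $0,\pm2$ and a
term $O(\eps^{3/2})$ with even frequencies, both measured in
$\norm\cdot_{\sigma,8}$. By \eqref{eq:nonres} we have $|\sin2\theta|\ge1/C$.
Together with \eqref{eq:dioph} this shows that
\[
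\beta:=\sum_{j\ne0}\cot(j\theta)\,\Phi_je_j,\qquad
\tilde\beta:=\sum_{j\ne0}\frac{\Phi_j}{\sin j\theta}\,e_j
\]
are $O(\eps^{1/4})$ in $\norm\cdot_{\sigma,6}$. Hence
\begin{equation}\label{eq:b}
b:=\frac{\ee^\beta\cos\Phi}{\cos\varphi_*},\quad\tilde b:=\ee^{\tilde\beta}
\qquad\text{satisfy}\qquad
\norm{b-1}_{\sigma,6}+\norm{\tilde b-1}_{\sigma,6}\le C\eps^{1/4}.
\end{equation}
Since $(\cot j\theta\mp\ii)\ee^{\pm\ii j\theta}=1/\sin j\theta$, we have
$(\beta\mp\ii\Phi)(t\pm\theta)=\tilde\beta(t)\mp\ii\varphi_k$. We also have
\[
p\cos x-\sin x=\tfrac12\bigl(\ee^{\ii x}(p+\ii)+\ee^{-\ii x}(p-\ii)\bigr),
\qquad
(p^{(k)}\pm\ii)\,b=\frac{\pm\ii\,\ee^{\beta\mp\ii\Phi}}{\cos\varphi_*}.
\]
It follows that
\begin{equation}\label{eq:model}
\cM(e_kb)=\frac{\ii e_k}{2\cos\varphi_*}
\Bigl(\ee^{\ii\Theta_k}\ee^{(\beta-\ii\Phi)(t+\theta)}
-\ee^{-\ii\Theta_k}\ee^{(\beta+\ii\Phi)(t-\theta)}\Bigr)=d_k\,e_k\tilde b,
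\end{equation}
where $d_k:=-\sin(\Theta_k-\varphi_k)/\cos\varphi_*$. We set
$B\eta_k:=\Pi(e_kb)$. The functions $b$ and $\tilde b$ have real Fourier
coefficients and only even frequencies, so $B\eta_k\in X_{\sigma,0}$.

\smallskip
\emph{Step 2: comparison with the model.}
We claim that for every even $j$
\begin{equation}\label{eq:compare}
\norm{\cL\Pi e_{k+j}-\Pi\cM e_{k+j}}_{\sigma,0}
\le C\eps\jb j^2k^{-2}\ee^{\sigma(k+|j|)}.
\end{equation}
Let $k'=k+j$. If $k'<0$, then $\Pi e_{k'}=0$, and only $p^{(k)}-p_*$ contributes
to $\Pi\cM e_{k'}$. The left-hand side is then at most $C\eps$, which suffices
because $|j|>k$.

If $k'>0$, then by \eqref{eq:column} there are three errors.
\begin{itemize}
\item The reflected term satisfies
$\norm{\Pi(e_{-k'}\check p^{(k')})}_{\sigma,0}\le C\eps\ee^{-\sigma k'}
\le C\eps\jb j^2k^{-2}$, since the constant $p_*$ does not contribute to it.
\item Replacing $p^{(k')}$ by $p^{(k)}$ costs
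$C\eps\jb j^2k^{-2}\ee^{\sigma k'}$ by Lemma~\ref{lem:symbol}.
\item At a frequency $k''>0$ the two phases differ by at most
$C\eps\jb j^2\jb{k''-k'}^2k^{-2}$, by \eqref{eq:T3}. Since
$\norm{p^{(k)}}_{\sigma,2}\le C$, this also costs
$C\eps\jb j^2k^{-2}\ee^{\sigma k'}$.
\end{itemize}
This proves \eqref{eq:compare}. We multiply by $|b_j|$, sum over $j$, and use
\eqref{eq:model} and $\norm b_{\sigma,2}\le2$. The result is
\[
\norm{\cL B\eta_k-d_k\Pi(e_k\tilde b)}_{\sigma,0}
\le C_1\eps k^{-2}\norm{\eta_k}_{\sigma,0},
\]
with $C_1$ independent of $L$ and $k_1$. By \eqref{eq:meln} and \eqref{eq:b},
\begin{equation}\label{eq:high}
\norm{\cT\eta_k-\eta_k}_{\sigma,0}
\le\bigl(C_1/L+C\eps^{1/4}\bigr)\norm{\eta_k}_{\sigma,0}\qquad(k>k_1).
\end{equation}

\smallskip
\emph{Step 3: low frequencies.}
For odd $k\le k_1$ we set $B\eta_k:=\eta_k$. Here $o(1)$ refers to $\eps\to0$
with $k_1$ fixed, uniformly in all other parameters. By \eqref{eq:F} and
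\eqref{eq:pk},
\[
\cL\eta_k=-\frac{\sin(\Theta_k-\varphi_*)}{\cos\varphi_*}\,\eta_k
+\eps\cos\Theta\;\cC'(g^*)\eta_k+o(\eps).
\]
Call $k$ \emph{resonant} if $k\le k_1$ and $(k-1)\theta_*\in\pi\Z$. The index
$1$ is resonant. By \eqref{eq:nonres}, two resonant indices never differ by $2$.
In particular $3$ is not resonant.

If $k\le k_1$ is not resonant, put
$d_k:=-\sin((k-1)\theta_*)/\cos\varphi_*\neq0$. Then $\cT\eta_k=\eta_k+o(1)$ by
\eqref{eq:T1}.

If $k$ is resonant, let $s_k:=\cos((k-1)\theta_*)=\pm1$. By \eqref{eq:T1} and
\eqref{eq:cubic}, the $k$-th coefficient of $\cL\eta_k$ is $d_k+o(\eps)$, where
\[
d_k:=s_k\,\eps\mu\xi\,(\varrho_k-k)/\cos\varphi_* .
\]
By \eqref{eq:twist}, $|d_k|\ge\eps|\mu|$. Hence
$\cT\eta_k=\eta_k+\cN\eta_k+o(1)$, where $\cN\eta_k$ is the part of
$\eps d_k^{-1}\cos\Theta\,\cC'(g^*)\eta_k$ in the span of $\eta_{k-2}$ and
$\eta_{k+2}$ (of $\eta_3$ alone if $k=1$). Put $\cN\eta_k:=0$ for all other $k$.
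Since $\cN$ maps resonant indices to nonresonant ones, $\cN^2=0$. By the last
claim of Proposition~\ref{prop:P}, $\norm\cN\le C_2$ with $C_2$ independent of
$L$ and $k_1$.

\smallskip
\emph{Step 4: conclusion.}
Fix $L\ge\max\{1,4C_1(1+C_2)\}$. By \eqref{eq:high} and Step~3, for small $\eps$,
\[
\norm{\cT-(I+\cN)}\le C_1/L+o(1)\le\frac1{2(1+C_2)}
\quad\text{on }X_{\sigma,0}.
\]
As $(I+\cN)^{-1}=I-\cN$, the operator $\cT$ is invertible with
$\norm{\cT^{-1}}\le2(1+C_2)$. By \eqref{eq:b}, $B=I+O(\eps^{1/4})$ is invertible
too. Let $\cD\eta_k:=d_k\eta_k$, so that $\cL B=\cT\cD$. None of these matrices
depends on $\sigma$, and the hypotheses persist when $\sigma$ is decreased. So
the same statements hold on $X_{\sigma'',0}$ for $1\le\sigma''\le\sigma$. In
particular $\cL$ is injective on $X_{1,0}$.

For small $\eps$ we have $|d_k|\ge\min\{1,|\mu|\}\,\eps k^{-2}$ for all $k$. Take
$\sigma''=(\sigma+\sigma')/2$. Then $h:=B\cD^{-1}\cT^{-1}f$ solves $\cL h=f$, and
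\[
\norm h_{\sigma',8}\le C(\sigma-\sigma')^{-8}\norm h_{\sigma'',0}
\le C\eps^{-1}(\sigma-\sigma')^{-10}\norm f_{\sigma,0}.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:window}}\label{sec:proof}

We first solve $\cF=0$ in each frequency window, and then pass from the windows
to almost every period.

\begin{proof}[Proof of Theorem~\ref{thm:window}]
The number $k_1$ is fixed in Step~3, and $\eps$ is then taken small in terms of
$k_1$. No constant in this proof depends on $k_1$.

Let $\cG:=\cF/\eps$, and let primes on $\cG$ denote derivatives in $g$. The map
$P-p_*g$ is holomorphic and $O(\eps)$, and $|\partial_\xi\Theta_k|\le C\eps|k|$.
By \eqref{eq:F} and Cauchy's estimate we therefore have, for $i=1,2$,
\begin{equation}\label{eq:G}
\norm{\cG''(\xi,g)}\le C,\qquad
\norm{\partial_g^i\cG(\xi,g)-\partial_g^i\cG(\xi',g')}
\le C\bigl(|\xi-\xi'|+\norm{g-g'}_{\sigma,8}\bigr).
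\end{equation}
These are norms of multilinear maps from $X_{\sigma,8}$ to $X_{\sigma,0}$, and
$g,g'$ lie in the ball of radius $M/2$. For a function $f$ of $\xi$, defined on
a subset of $[1,2]$, put
\[
[f]_{\sigma,s}:=\sup_\xi\norm{f(\xi)}_{\sigma,s}
+\eps\sup_{\xi\ne\xi'}\frac{\norm{f(\xi)-f(\xi')}_{\sigma,s}}{|\xi-\xi'|}.
\]

\emph{Step 1: the first approximation.}
The function $\cC(\eta_1)$ lies in the span of $\eta_1$ and $\eta_3$. Let
\[
g^{(0)}:=g^*+\eps\,\xi^{3/2}\,
\frac{\cos\varphi_*\cos(\varphi_*+2\theta_*)}{\sin2\theta_*}\,
\cC(\eta_1)_3\;\eta_3 .
\]
Insert this into \eqref{eq:F} and use \eqref{eq:P} and \eqref{eq:T1}. The terms
of order $\eps$ cancel at $k=1$ by \eqref{eq:cubic}, and at $k=3$ by
construction. So $\cF(\xi,g^{(0)})=O(\eps^2)$ in $X_{2,0}$. The derivative of
this function in $\xi$ is $O(\eps)$, by \eqref{eq:T2}, Cauchy's estimate and
$\sin(\Theta_1-\varphi_*)=O(\eps)$. Thus
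\[
[\cG(\cdot,g^{(0)})]_{2,0}\le C_0\eps,\qquad[g^{(0)}-g^*]_{2,8}\le C\eps .
\]

\emph{Step 2: Newton iteration.}
Let $\sigma_l:=1+2^{-l}$, and let $\cO_0$ be the compact set of $\xi\in[1,2]$
which satisfy \eqref{eq:dioph}. Suppose that $g^{(l)}$ is defined on a compact
set $\cO_l\subset\cO_0$, and that with $f^{(l)}:=\cG(\cdot,g^{(l)})$
\begin{equation}\label{eq:induction}
[g^{(l)}-g^*]_{\sigma_l,8}\le\sqrt\eps,\qquad
[f^{(l)}]_{\sigma_l,0}\le C_0\eps\,2^{-40l}.
\end{equation}
Let $\cO_{l+1}$ be the compact set of those $\xi\in\cO_l$ for which
\begin{equation}\label{eq:melnl}
\bigl|\sin\bigl(\Theta_k-\varphi_k(\xi,g^{(l)}(\xi))\bigr)\bigr|
\ge(1+2^{-l})L\eps k^{-2}\quad\text{for all odd }k>k_1 .
\end{equation}
Write $\cG'_\xi:=\cG'(\xi,g^{(l)}(\xi))$. On $\cO_{l+1}$ we use
Proposition~\ref{prop:inverse} to solve $\cG'_\xi h^{(l)}(\xi)=-f^{(l)}(\xi)$,
and we set $g^{(l+1)}:=g^{(l)}+h^{(l)}$. With
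$\sigma'=(\sigma_l+\sigma_{l+1})/2$ we get
$\norm{h^{(l)}}_{\sigma',8}\le C2^{10l}\norm{f^{(l)}}_{\sigma_l,0}$. For
$\xi,\xi'\in\cO_{l+1}$ we have
\[
\cG'_\xi\bigl(h^{(l)}(\xi)-h^{(l)}(\xi')\bigr)
=f^{(l)}(\xi')-f^{(l)}(\xi)+(\cG'_{\xi'}-\cG'_\xi)\,h^{(l)}(\xi').
\]
We estimate the right-hand side in $X_{\sigma',0}$ by \eqref{eq:G} and
\eqref{eq:induction}. Then we apply Proposition~\ref{prop:inverse} again,
including its injectivity statement. This gives
\begin{equation}\label{eq:h}
[h^{(l)}]_{\sigma_{l+1},8}\le C2^{20l}[f^{(l)}]_{\sigma_l,0}
\le C\eps\,2^{-20l}.
\end{equation}
Summing over the steps taken so far, we find
\begin{equation}\label{eq:glip}
[g^{(l+1)}-g^*]_{\sigma_{l+1},8}\le C\eps\le\sqrt\eps .
\end{equation}
By Taylor's formula,
\[
f^{(l+1)}=\int_0^1(1-s)\,\cG''(\cdot,g^{(l)}+sh^{(l)})[h^{(l)},h^{(l)}]\dd s .
\]
So \eqref{eq:G} yields
$[f^{(l+1)}]_{\sigma_{l+1},0}\le C[h^{(l)}]^2_{\sigma_{l+1},8}
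\le C\eps^22^{-40l}$. For small $\eps$ this is at most $C_0\eps2^{-40(l+1)}$,
which closes the induction.

On $\cO:=\bigcap_l\cO_l$ the iterates converge in $X_{1,8}$ to a solution of
$\cF(\xi,g)=0$ with $\norm{g-g^*}_{1,8}\le C\eps$.
Proposition~\ref{prop:maxwell} gives the breather and the stated estimates.

\emph{Step 3: the measure of $\cO$.}
We use a simple observation. Let $F$ be a real function on a subset of $[1,2]$
with $\frac q2|\xi-\xi'|\le|F(\xi)-F(\xi')|\le2q|\xi-\xi'|$. Its range comes
within distance $\pi/2$ of at most $C(1+q)$ points of $\pi\Z$. Hence, for $y>0$,
\begin{equation}\label{eq:measure}
|\{\xi:|\sin F(\xi)|<y\}|\le C(1+q)\,y/q .
\end{equation}
Applied to $F=j\theta$, with $q=j\eps|\mu|$, this gives
\[
|[1,2]\setminus\cO_0|\le C\sum_{j\ge1}(1+j\eps)\,\eps^{1/4}j^{-3}
\le C\eps^{1/4}.
\]

By Step~1 and \eqref{eq:glip}, each $g^{(l)}$ has Lipschitz constant at most
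$C$. By \eqref{eq:philip}, $\varphi_k(\xi,g^{(l)}(\xi))$ then has Lipschitz
constant at most $C\eps$. In view of \eqref{eq:T2}, if $k_1$ is large and
$k>k_1$, we can apply \eqref{eq:measure} to
$F=\Theta_k-\varphi_k(\cdot,g^{(l)})$ with $q=k\eps|\mu|$. So the inequality in
\eqref{eq:melnl} fails for a given $k$ on a set of measure at most
$CL(1+k\eps)k^{-3}\le CLk^{-2}$.

For $l\ge1$, passing from $g^{(l-1)}$ to $g^{(l)}$ changes $\varphi_k$ by at most
$C\eps^22^{-20l}$, by \eqref{eq:philip} and \eqref{eq:h}. If $k\le2^lk_1$ and
$\eps$ is small in terms of $k_1$, this is less than $2^{-l}L\eps k^{-2}$. For
these $k$ the inequality in \eqref{eq:melnl} therefore holds on all of $\cO_l$,
by the definition of $\cO_l$. It follows that
\[
\sum_{l\ge0}|\cO_l\setminus\cO_{l+1}|
\le\sum_{l\ge0}\ \sum_{k>2^lk_1}CLk^{-2}\le CL/k_1 .
\]
We fix $k_1$ so large that this is at most $\frac14$. Then $|\cO|\ge\frac12$ for
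small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a small $\eps>0$. For $K\ge K_0$ let $S_K$ be the set of $\omega>0$ such that
$\Omega=K\omega$ is one of the frequencies provided by Theorem~\ref{thm:window}
for $\eps$, $K$ and some $m$. It is a countable union of compact sets. For
$\omega\in S_K$ and $T=2\pi/\omega$ there is a regular breather with minimal
period $T/K$ and $\norm U_\infty\le C\sqrt\eps$.

Let $I\subset(0,\infty)$ be a compact interval. For large $K$ the interval $KI$
contains at least $K|I|\tau/(2\pi)-2$ of the disjoint windows
$\Omega_m+\eps\mu\tau^{-1}[1,2]$ with $\Omega_m\ge\eps^{-2}$. In each of them the
admissible frequencies have measure at least $\eps|\mu|/(2\tau)$. So the set
$S^\eps$ of those $\omega$ which lie in infinitely many $S_K$ satisfies
\[
|S^\eps\cap I|\ge\limsup_{K\to\infty}|S_K\cap I|
\ge\frac{\eps|\mu|}{4\pi}\,|I| .
\]
Since $I$ is arbitrary, $(0,\infty)\setminus S^\eps$ has no point of density, and
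hence it is a null set. Now take a sequence $\eps_i\to0$. Almost every $\omega$
lies in all the sets $S^{\eps_i}$. For such $\omega$ we choose for each $i$ an
admissible integer $K_i\ge i$, and we obtain the required sequence of breathers.
\end{proof}

\appendix

\section{Fundamental solutions outside the core}\label{app:ext}

We use the classical Liouville--Green approximation \cite{Ol}. We allow complex
$\nu$ in order to differentiate the expansion.

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
The function $f=r^{n/2}\phi$ solves $f''=(\nu^2V+\frac{3n}{4r^2})f$. Let $\nu$
range over a half-strip $\operatorname{Re}\nu>\nu_0$,
$|\operatorname{Im}\nu|<1$, with $\nu_0$ large. The numbers $c_1,c_2,c_3$ below
do not depend on $\nu$.

\emph{Step 1: the cladding.}
Since $\operatorname{Re}\nu^2\ge|\nu|^2/2$, the Lax--Milgram lemma gives a unique
solution $f\in H^2(R',\infty)$ with $f(R')=1$, and it is holomorphic in $\nu$.
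Let $\tilde f$ be the product of
\[
\Bigl(\frac{V(R'+)}{V(r)}\Bigr)^{1/4}\exp\Bigl(-\nu\int_{R'}^r\sqrt V\Bigr)
\]
with a cutoff which is supported in $[R',R'+\ell)$ and equals $1$ near $R'$. It
solves the equation up to an error bounded by $C\ee^{-|\nu|(r-R')/C}$, which has
$L^2$-norm $O(|\nu|^{-1/2})$. For $z=f-\tilde f\in H_0^1(R',\infty)$, the energy
estimate and the equation give
\[
|\nu|^2\norm z_2+|\nu|\norm{z'}_2+\norm{z''}_2\le C|\nu|^{-1/2}.
\]
Hence $|z'(R')|^2\le2\norm{z'}_2\norm{z''}_2\le C|\nu|^{-2}$, and
\[
f'(R')=-\nu\sqrt{V(R'+)}+c_1+O(|\nu|^{-1}).
\]

\emph{Step 2: the guiding layer.}
Continue $f$ to $[R,R']$ as a solution. Put
$s=\int_r^{R'}\sqrt{-V}\in[0,\tau]$ and $Z=(-V)^{1/4}f$. Then
$Z_{ss}+\nu^2Z=QZ$, where $Q\in C^1[0,\tau]$ is real and independent of $\nu$.
Let $Z_\pm:=Z\mp\ii Z_s/\nu$ and $H_\pm:=\ee^{\mp\ii\nu s}Z_\pm$. These satisfy
\[
\partial_sH_\pm=\mp\frac{\ii Q}{2\nu}\bigl(H_\pm+\ee^{\mp2\ii\nu s}H_\mp\bigr),
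\]
and by Step~1
\[
H_\pm(0)=Z(0)\bigl(1\mp\ii\tan\vartheta\mp\ii c_2/\nu+O(|\nu|^{-2})\bigr).
\]
Gronwall's lemma gives $H_\pm(s)=H_\pm(0)+O(|\nu|^{-1})$. We insert this into the
differential equation and use
$\int_0^\tau Q\ee^{\mp2\ii\nu s}\dd s=O(|\nu|^{-1})$. We obtain
\[
H_\pm(\tau)=H_\pm(0)\Bigl(1\mp\frac\ii{2\nu}\int_0^\tau Q\dd s\Bigr)
+O(|\nu|^{-2}),
\]
and therefore
\[
Z_+(\tau)/Z_-(\tau)=\ee^{2\ii\Theta(\nu)},\qquad
\Theta(\nu)=\tau\nu-\vartheta+c_3/\nu+O(|\nu|^{-2}),
\]
with $\Theta$ holomorphic. Cauchy's estimate gives \eqref{eq:Theta}.

\emph{Step 3: real $\nu$.}
Now $Z_-=\overline{Z_+}$. So $\Theta$ is real, and at $s=\tau$ the vector
$(Z,-Z_s/\nu)$ is a multiple of $(\cos\Theta,\sin\Theta)$. The modulus
$|Z_+(\tau)|$ of the factor lies in $[1/C,C]$. This vector equals
\[
\alpha^{1/4}R^{n/2}\Bigl(\phi(R),\
\frac{\phi'(R)-c_0\phi(R)}{\sqrt\alpha\,\nu}\Bigr),\qquad
c_0:=-\frac{V'(R+)}{4V(R+)}-\frac n{2R}.
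\]
Thus $\phi^\nu$ equals $r^{-n/2}f$ up to a factor with modulus in $[1/C,C]$. The
upper and lower bounds on $[R,R']$ follow from
$Z_+=\ee^{\ii\nu s}H_+(0)+O(1/\nu)$. For $r>R'$ the maximum principle gives
$0\le f\le\ee^{-\nu\sqrt{V_0}(r-R')}$, and $|f'(r)|\le\int_r^\infty|f''|$ gives
the bound on the derivative.
\end{proof}

\section{Expansion of the symbols}\label{app:symbol}

\begin{proof}[Proof of Lemma~\ref{lem:symbol}]
We show that there are functions $q_0,q_1$, independent of $k$, with
\begin{equation}\label{eq:expansion}
\norm{q_1}_{\sigma,0}\le C\eps,\qquad
\norm{p^{(k)}-q_0-q_1/k}_{\sigma,0}\le C\eps k^{-2}.
\end{equation}
The lemma then follows from \eqref{eq:peetre}. In this proof the subscripts on
$q,\fa,\zeta$ are labels and not Fourier indices.

\emph{Step 1: the linearized equation.}
In the notation of the proof of Proposition~\ref{prop:P}, the function
$v=\partial_gu\,e_k$ solves
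\[
Av_j+j^2\Omega_m^2(\fa v+\cS v)_j=0,\qquad v(R,\cdot)=e_k,
\]
where $V+W'(u)=\fa+\cS$ with
\[
\fa:=\Lambda V+\eps\Lambda\Gamma\bigl(\cK(u^2)+2\iota u^2\bigr),\qquad
\cS v:=2\eps\Lambda\Gamma u\,(\cK-\iota)(uv).
\]
By \eqref{eq:kj} we have
$|\kappa_j-\iota|\le C\jb j^{-2}\le C\jb{j-k}^2k^{-2}$ for all $j$. Hence
\begin{equation}\label{eq:S}
\norm{e_{-k}\cS(e_kz)}_{\sigma,0}\le C\eps k^{-2}\norm z_{\sigma,2}.
\end{equation}
Let $y:=\Omega_m(R-r)$, and take suprema over $r\in J$ in the norms. By
\eqref{eq:core}, $\norm{\partial_y^iu}_{\sigma,8-i}\le C$ for $i\le2$. The first
two $y$-derivatives of $V$ and $\Gamma$ are $O(\eps^2)$. So with
$\fa_0:=\fa|_{y=0}$ and $\fa_1:=\partial_y\fa|_{y=0}$ we have
\begin{equation}\label{eq:a}
\norm{\fa_0-\delta}_{\sigma,6}+\norm{\partial_t\fa}_{\sigma,6}
+\norm{\partial_y\fa}_{\sigma,6}+\norm{\partial_y^2\fa}_{\sigma,6}\le C\eps .
\end{equation}
By Taylor's formula for each Fourier coefficient, $(\fa-\fa_0)/y$ and
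$(\fa-\fa_0-\fa_1y)/y^2$ are also $O(\eps)$ in $\norm\cdot_{\sigma,6}$.

Let $\lambda(t):=\sqrt{\fa_0(t)}=\sqrt\delta+O(\eps)$, defined by the binomial
series, and let $Y:=ky$. We expand
$\ee^{-\lambda Y}=\ee^{-\sqrt\delta Y}\sum_l(\sqrt\delta-\lambda)^lY^l/l!$ and
use $Y^l\ee^{-\sqrt\delta Y}\le l!\,\delta^{-l/2}$. This gives
\begin{equation}\label{eq:exp}
\norm{Y^i\ee^{-\lambda Y}}_{\sigma,6}\le C\qquad(0\le i\le4).
\end{equation}

\emph{Step 2: a boundary layer approximation.}
For any $z$, the expression
$k^{-2}e_{-k}\bigl(\Omega_m^{-2}A(e_kz)-\partial_t^2(\fa e_kz)\bigr)$ equals
\[
\mathcal Rz:=-z_{YY}+\fa z
+\frac1k\Bigl(\frac{n\,z_Y}{\Omega_mr}-2\ii\,\partial_t(\fa z)\Bigr)
+\frac1{k^2}\Bigl(\frac{n\,z}{\Omega_m^2r^2}-\partial_t^2(\fa z)\Bigr).
\]
We take $z:=\bigl(1+k^{-1}(\zeta_1Y+\zeta_2Y^2)\bigr)\ee^{-\lambda Y}$, where
\[
4\lambda\zeta_2=-\fa_1-2\ii\fa_0\,\partial_t\lambda,\qquad
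2\lambda\zeta_1=2\zeta_2+\frac{n\lambda}{\Omega_mR}+2\ii\,\partial_t\fa_0 .
\]
By \eqref{eq:a}, $\zeta_1$ and $\zeta_2$ are $O(\eps)$ in $\norm\cdot_{\sigma,5}$.
Expand $\fa$ and $1/r$ about $y=Y/k=0$. The terms of order $k^0$ in
$\mathcal Rz$ cancel, because $\lambda^2=\fa_0$. The terms of order $k^{-1}$ are
$\ee^{-\lambda Y}$ times
\[
-2\zeta_2+2\lambda\zeta_1+4\lambda\zeta_2Y+\fa_1Y-\frac{n\lambda}{\Omega_mR}
-2\ii\bigl(\partial_t\fa_0-\fa_0Y\partial_t\lambda\bigr)=0 .
\]
Every remaining term is a product of $k^{-2}$, a function as in \eqref{eq:exp},
bounded factors, and at least one factor $O(\eps)$. That factor is a Taylor
remainder of $\fa$, a $t$-derivative of $\fa$ or $\lambda$, one of
$\zeta_1,\zeta_2$ or their $t$-derivatives, or $\Omega_m^{-1}$. The terms created
by the cutoff $\chi$ have the same form, since
$|\partial_y\chi|\le C\eps y=C\eps Y/k$ and $|\partial_y^2\chi|\le C\eps$. At
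most two $t$-derivatives occur, so
\[
\norm{\mathcal R(\chi z)}_{\sigma,2}\le C\eps k^{-2}.
\]

\emph{Step 3: the error.}
By this bound, \eqref{eq:peetre} and \eqref{eq:S}, the function
$\tilde v:=\chi e_kz$ satisfies
\[
A\tilde v_j+j^2\Omega_m^2(\fa\tilde v+\cS\tilde v)_j=j^2\Omega_m^2F_j,\qquad
\norm{e_{-k}F}_{\sigma,0}\le C\eps k^{-2},
\]
and $\tilde v(R,\cdot)=e_k$. Thus
$\tilde v-v=G\bigl(F-W'(u)(\tilde v-v)\bigr)$. Since $W'(u)=O(\eps)$ in the
shifted norm, the argument of $G$ is $O(\eps k^{-2})$ in that norm. By
\eqref{eq:core}, the same holds for the sequence
$(\tilde v-v)_j'(R)/(|j|\Omega_m)$. Moreover
$\partial_r\tilde v(R,\cdot)=\Omega_me_k(k\lambda-\zeta_1)$. So, up to
$O(\eps k^{-2})$ in $\norm\cdot_{\sigma,0}$, the symbol $p^{(k)}$ has the Fourier
coefficients
\[
\frac{\Omega_m}{\sqrt\alpha\,\Omega}\cdot
\frac{\bigl(k\lambda-\zeta_1-c_0/\Omega_m\bigr)_j}{|k+j|},\qquad j\text{ even}.
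\]
For even $j$ and odd $k$ we have
\[
\Bigl|\frac k{|k+j|}-1+\frac jk\Bigr|\le C\frac{|j|^3}{k^2},\qquad
\Bigl|\frac1{|k+j|}-\frac1k\Bigr|\le C\frac{j^2}{k^2}.
\]
Both bounds vanish for $j=0$, and $\lambda-\sqrt\delta$ and $\zeta_1$ are
$O(\eps)$ in $\norm\cdot_{\sigma,3}$. This proves \eqref{eq:expansion} with
\[
q_0=\frac{\Omega_m}{\sqrt\alpha\,\Omega}\,\lambda,\qquad
q_1=\frac{\Omega_m}{\sqrt\alpha\,\Omega}
\Bigl(\ii\,\partial_t\lambda-\zeta_1-\frac{c_0}{\Omega_m}\Bigr).\qedhere
\]
\end{proof}

\end{document}
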